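\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\mathtt{Rep}}
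\newcommand{\K}{\mathtt{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\univ}{\mathrm{univ}}

\title{Disproving the Nerves of Steel Conjecture by counting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Co} Coulembier showed that the bounded homotopy category of a certain universal tensor category violates the Nerves of Steel Conjecture, which had first been disproved in \cite{BHR}. Both arguments rely on the semisimplicity of Deligne categories. We prove Coulembier's theorem by counting strands in a null-homotopy. The proof uses no representation theory, and applies over every field and for every value of the dimension parameter.
\end{abstract}

\maketitle

\section{Introduction}

A rigid tensor-triangulated category has a Balmer spectrum \cite{Balmer05} and a homological spectrum \cite{Balmer20}, and the second surjects onto the first. The assertion that this surjection is always bijective is known as the Nerves of Steel Conjecture, see \cite[Remark~5.15]{Balmer20} and \cite[Conjecture~5.6]{NVY}.

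Barthel, Hyslop and Ramzi \cite{BHR} disproved the conjecture using a generalised one-dimensional cobordism hypothesis and Deligne's semisimplicity theorem \cite{Del07}. Coulembier \cite{Co} then gave a more elementary counterexample. It is the bounded homotopy category $\K^b(\cC_t)$ of the universal tensor category on a rigid object $V$ of dimension $t$ with morphisms $f,g:\unit\to V$ such that $f\otimes g=0$. He works in characteristic zero, with $t\notin\mZ$. His proof classifies the indecomposable objects of $\cC_t$ by means of \cite{Del07, CW}, finds the leading terms of their images in the Deligne category $(\Rep\GL)_{t-1}$, and deduces that the induced functor on homotopy categories is conservative. This shows that $\K^b(\cC_t)$ is local and that neither $f$ nor $g$ is tensor-nilpotent on a non-zero object.

Here we prove the last statement directly inside $\cC_t$, whose morphisms are linear combinations of diagrams. Suppose that $u$ is an endomorphism of a complex and that $h$ is a null-homotopy of $u\otimes f^{\otimes n}$. Then $uhu$ is a null-homotopy of $u^3\otimes f^{\otimes n}$. The coefficient of $f^{\otimes n}$ in $uhu$ turns out to be a homotopy from $u^3$ to an endomorphism with fewer through strands than $u$, up to terms involving $g$. By induction, $u$ is nilpotent up to homotopy. For $u=\id$ this says that the complex is contractible.

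This argument replaces the semisimplicity theorem, the classification of indecomposables and the auxiliary functor. We do not need locality either, since one can work over any minimal prime. The outcome is Theorem~\ref{thm:main}, which is \cite[Theorem~3.3.1]{Co} with no restriction on the field or on $t$.

\begin{remark}
The category $\cC_t$, and the plan of separating two homological primes by $f$ and $g$, are due to Coulembier. His proof of \cite[Proposition~3.2.1]{Co}, which cancels the largest summands of a complex one at a time, is the closest precedent for our induction. Filtering by through strands is a standard device for diagram algebras, see for instance \cite{CDDM}. The passage from non-nilpotence to homological primes adapts the second proof of \cite[Theorem~3.3.1]{Co} and Balmer's criterion \cite[Theorem~A.1]{Balmer20b} for local categories.
\end{remark}

\section{Preliminaries}

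\subsubsection{Conventions} Throughout, $\bk$ is an arbitrary field, and a tensor category is a $\bk$-linear symmetric monoidal category. For an object $M$ and a morphism $x$ we abbreviate $\id_M\otimes x$ to $M\otimes x$. Composition is written as juxtaposition, so $u^3$ means $u\circ u\circ u$. In this section $\cK$ is a non-zero, essentially small, rigid tensor-triangulated category.

\subsection{The two spectra}

\subsubsection{} The points of $\Spc\cK$ are the prime thick tensor ideals of $\cK$. There exist primes that are minimal for inclusion, by \cite[Proposition~2.11]{Balmer05}.

\subsubsection{} Let $\cA$ be the Freyd envelope of $\cK$, that is, the abelian category of finitely presented right $\cK$-modules. It has a right exact symmetric tensor product. The Yoneda embedding identifies $\cK$ with a full monoidal subcategory of $\cA$, and $-\otimes X$ is exact on $\cA$ for each $X\in\cK$, see \cite[Remark~2.6]{Balmer20}.

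A \emph{Serre tensor ideal} of $\cA$ is a Serre subcategory stable under $-\otimes M$ for all $M\in\cA$. The maximal proper ones are the \emph{homological primes}, and they form $\Spc^{\mathrm h}\cK$. By \cite[Proposition~3.3 and Corollary~3.9]{Balmer20} there is a surjection
\begin{equation}\label{eq:comparison}
\Spc^{\mathrm h}\cK\to\Spc\cK,\qquad \cB\mapsto\cB\cap\cK.
\end{equation}
Surjectivity comes from the following application of Zorn's lemma, which we will also use.

\begin{lemma}[{\cite[Lemma~3.8]{Balmer20}}]\label{lem:zorn}
Let $\cS$ be a class of objects of $\cK$ that contains $\unit$ and is closed under tensor products. Every Serre tensor ideal of $\cA$ disjoint from $\cS$ is contained in a homological prime disjoint from $\cS$.
\end{lemma}

\subsection{Ideals defined by nilpotence}

For a morphism $x:\unit\to X$ in $\cK$, set
\[\cN(x)=\{M\in\cA\mid M\otimes x^{\otimes n}=0\text{ for some }n\ge1\}.\]
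This construction appears in \cite[Lemma~4.17]{BKS} and in the proof of \cite[Theorem~4.1]{Balmer20}. We include the verification of its formal properties.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $\cN(x)$ is a Serre tensor ideal.
\item If $y:\unit\to Y$ in $\cK$ satisfies $x\otimes y=0$, then no proper Serre tensor ideal contains both $\cN(x)$ and $\cN(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphisms $M\otimes x^{\otimes n}$ form a natural transformation from the identity to the exact functor $-\otimes X^{\otimes n}$. Their vanishing therefore passes to subobjects and quotients, and it clearly passes to tensor multiples. Suppose that $M'\subset M$ satisfies $(M/M')\otimes x^{\otimes m}=0$ and $M'\otimes x^{\otimes n}=0$. Then $M\otimes x^{\otimes m}$ factors through $M'\otimes X^{\otimes m}$, so $M\otimes x^{\otimes(m+n)}=0$. This proves (1).

For (2), take the kernel and image of $x$ in $\cA$. The composites
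\[\ker x\xrightarrow{(\ker x)\otimes x}(\ker x)\otimes X\hookrightarrow X
\qquad\text{and}\qquad
\unit\twoheadrightarrow\im x\xrightarrow{(\im x)\otimes y}(\im x)\otimes Y\hookrightarrow X\otimes Y\]
equal $x|_{\ker x}=0$ and $x\otimes y=0$. Hence $\ker x\in\cN(x)$ and $\im x\in\cN(y)$. A Serre subcategory containing these two objects contains their extension $\unit$.
\end{proof}

\section{Coulembier's counterexample}

Fix an arbitrary $t\in\bk$.

\subsection{The additive category}

We recall the definition of $\cC_t$ from \cite[\S3.1]{Co} and write it out in diagrams.

\subsubsection{}\label{sec:diagrams} Let $\cC_{\univ}$ be the universal additive tensor category on a rigid object $V$ with two morphisms $f,g:\unit\to V$. Its construction in \cite[\S3]{M} amounts to the following.

A \emph{word} is a tensor product of copies of $V$ and $V^\ast$, called its \emph{letters}. Objects are finite direct sums of words. For words $A$ and $B$, we call the letters $V$ of $A$ and $V^\ast$ of $B$ \emph{tails}, and the letters $V^\ast$ of $A$ and $V$ of $B$ \emph{heads}. A \emph{diagram} $A\to B$ joins each tail to a head by a \emph{strand}, with distinct tails joined to distinct heads, and puts a \emph{mark} $f$ or $g$ on each remaining head. These diagrams form a basis of $\Hom(A,B)$ over the polynomial ring $\bk[\dim V]$.

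The tensor product places diagrams side by side. To compose diagrams $A\to B$ and $B\to C$, glue them along $B$. Every letter of $B$ is a head in one diagram and a tail in the other, so the strands link up into oriented paths and loops, and no path ends in $B$. A loop contributes a factor $\dim V$. A path starting at a tail in $A$ or $C$ becomes a strand. A mark on $B$ moves along its path to a head in $A$ or $C$. In particular, \emph{composition neither creates nor destroys marks}.

\subsubsection{}\label{sec:basis} The category $\cC_t$ is obtained from $\cC_{\univ}$ by imposing the relations $\dim V=t$ and $f\otimes g=0$, and then splitting idempotents.

Since marks are never destroyed, the diagrams that carry both a mark $f$ and a mark $g$ span a tensor ideal over $\bk[\dim V]$. Each such diagram $A\to B$ factors through $A\otimes f\otimes g$, so this is the tensor ideal generated by $f\otimes g$. Thus, for words $A$ and $B$, the space $\Hom_{\cC_t}(A,B)$ has a $\bk$-basis consisting of the diagrams that do not carry both kinds of mark. We call them \emph{basis diagrams}. A composite of basis diagrams is zero or a scalar multiple of a basis diagram, and $\End_{\cC_t}(\unit)=\bk$.

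\subsubsection{} Let $A,B$ be words and $n,r\ge0$. The \emph{width} of a basis diagram $A\to B\otimes V^{\otimes n}$ is the number of its strands with one end in $A$ and the other in $B$. Strands ending in the last $n$ letters are not counted. Let
\[I_r^n(A,B)\;\subset\;\Hom_{\cC_t}(A,B\otimes V^{\otimes n})\]
be the span of the basis diagrams that have width less than $r$ or carry a mark $g$. For direct sums of words we define $I^n_r(A,B)$ entry by entry. We omit $A$ and $B$ when they are clear, and write $I_r$ for $I_r^0$.

\begin{lemma}\label{lem:strands}
Let $n\ge1$ and $r\ge0$. Let $A',A,B,B'$ be direct sums of words, and consider morphisms
\[p:A'\to A,\qquad h:A\to B\otimes V^{\otimes n},\qquad q:B\to B'\]
in $\cC_t$. Write $qhp$ for $(q\otimes V^{\otimes n})\circ h\circ p$.
\begin{enumerate}
\item If $h\in I_r^n$, then $qhp\in I_r^n$.
\item If $p,q\in I_{r+1}$, then $qhp\in h'\otimes f^{\otimes n}+I_r^n$ for some $h':A'\to B'$.
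\item If $v:A\to B$ satisfies $v\otimes f^{\otimes n}\in I_r^n$, then $v\in I_r$.
\item Every element of $I_0(A,A)$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) we may assume by linearity that the objects are words, that $p,h,q$ are basis diagrams, and that $qhp$ is a non-zero multiple of a basis diagram $D$. We may also assume that $D$ has no mark $g$, since otherwise $D\in I_r^n$. Then $p$, $h$ and $q$ have no mark $g$ either.

(1) A strand of $D$ between $A'$ and $B'$ contains a strand of $h$ between $A$ and $B$. So the width of $D$ is at most that of $h$.

(2) If the last $n$ letters are all marked in $D$, then $D=D'\otimes f^{\otimes n}$ for a diagram $D'$ and we are done. Otherwise one of them is the head of a strand $s$. The last $n$ letters are all heads, so the tail of $s$ lies in $A'$ or in $B'$. Suppose it lies in $A'$. A strand of $D$ with exactly one end in $A'$ contains a strand of $p$ between $A'$ and $A$. As $p$ has width at most $r$, there are at most $r$ such strands of $D$. One of them is $s$, which does not end in $B'$. Hence $D$ has width less than $r$, and $D\in I_r^n$. If the tail of $s$ lies in $B'$, the same count applies with $q$ in place of $p$.

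(3) The map $-\otimes f^{\otimes n}$ kills the basis diagrams with a mark $g$. It sends the others to pairwise distinct basis diagrams, of unchanged width and without a mark $g$.

(4) Every diagram occurring in the $m$-th power of such an element has at least $m$ marks. This is impossible for large $m$, since each letter carries at most one mark.
\end{proof}

\subsection{The homotopy category}

The bounded homotopy category $\K^b(\cC_t)$ is an essentially small rigid tensor-triangulated category. It is non-zero because $\End(\unit)=\bk$.

\begin{proposition}\label{prop:nil}
Let $(Z,d)$ be a bounded complex of direct sums of words, $u:Z\to Z$ a chain map and $n\ge 1$. If $u\otimes f^{\otimes n}=0$ in $\K^b(\cC_t)$, then $u$ is nilpotent in $\K^b(\cC_t)$.
\end{proposition}
\begin{proof}
We say that a graded map lies in $I_r$ or $I_r^n$ if all of its components do. As $Z$ is bounded, $u\in I_r$ for some $r$, and we argue by induction on $r$. The case $r=0$ follows from Lemma~\ref{lem:strands}(4).

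Suppose that $u\in I_{r+1}$. We write $d$ and $u$ also for the maps they induce on $Z\otimes V^{\otimes n}$. By assumption $u\otimes f^{\otimes n}=dh+hd$ for some $h:Z\to Z\otimes V^{\otimes n}$ of degree $-1$. Lemma~\ref{lem:strands}(2), applied in each degree, gives $h':Z\to Z$ of degree $-1$ with $uhu\equiv h'\otimes f^{\otimes n}$ modulo $I_r^n$. Using $ud=du$ and then Lemma~\ref{lem:strands}(1), we obtain
\[u^3\otimes f^{\otimes n}\;=\;d(uhu)+(uhu)d\;\equiv\;(dh'+h'd)\otimes f^{\otimes n}\pmod{I_r^n}.\]
By Lemma~\ref{lem:strands}(3), the chain map $v=u^3-dh'-h'd$ therefore lies in $I_r$. In $\K^b(\cC_t)$ we have $v=u^3$, so that $v\otimes f^{\otimes n}=0$. By induction $v$ is nilpotent in $\K^b(\cC_t)$, and hence so is $u$.
\end{proof}

\begin{corollary}\label{cor:nonnil}
For every non-zero $Z\in\K^b(\cC_t)$ and every $n\ge1$, the morphisms $Z\otimes f^{\otimes n}$ and $Z\otimes g^{\otimes n}$ are non-zero.
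\end{corollary}
\begin{proof}
Choose a bounded complex $Z'$ with zero differential such that each term of $Z\oplus Z'$ is isomorphic to a direct sum of words. If $Z\otimes f^{\otimes n}=0$, then Proposition~\ref{prop:nil} shows that the idempotent $\id_Z\oplus0$ is nilpotent in $\K^b(\cC_t)$, so $Z=0$. The claim for $g$ follows because the definition of $\cC_t$ is symmetric in $f$ and $g$.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{thm:main}
For every field $\bk$ and every $t\in\bk$, the surjection
\[\Spc^{\mathrm h}(\K^b(\cC_t))\to\Spc(\K^b(\cC_t))\]
of \eqref{eq:comparison} is not injective. Its fibre over each minimal prime has at least two points.
\end{theorem}
\begin{proof}
Let $\cP$ be a minimal prime of $\cK=\K^b(\cC_t)$. Its complement $\cS$ consists of non-zero objects, contains $\unit$ and is closed under tensor products. By Corollary~\ref{cor:nonnil}, the Serre tensor ideals $\cN(f)$ and $\cN(g)$ are disjoint from $\cS$. Lemma~\ref{lem:zorn} yields homological primes $\cB_f\supset\cN(f)$ and $\cB_g\supset\cN(g)$ that are disjoint from $\cS$. The primes $\cB_f\cap\cK$ and $\cB_g\cap\cK$ are thus contained in $\cP$, and by minimality both equal $\cP$. Since $f\otimes g=0$, Lemma~\ref{lem:N}(2) shows that $\cB_f\neq\cB_g$.
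\end{proof}

\begin{remark}
The following comments play no role in the proof.
\begin{enumerate}
\item When $\operatorname{char}\bk=0$ and $t\notin\mZ$, the zero ideal is prime by \cite[Corollary~3.2.2]{Co}. It is then the only minimal prime, so the fibre in Theorem~\ref{thm:main} is the one considered in \cite{Co}.
\item The conjecture is sometimes stated only for the compact objects of a rigidly-compactly generated category. The bounded homotopy category of any essentially small, idempotent complete, rigid tensor category is of that form, as explained in \cite[\S2.2]{Co}.
\item We never divided by a scalar. If one takes the diagrams in \ref{sec:diagrams} and \ref{sec:basis} as the definition of $\cC_t$, the theorem and its proof hold over any non-zero commutative ring $\bk$.
\end{enumerate}
\end{remark}

\end{document}
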